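\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A stable limit law for toral translations\\ and the Koch snowflake}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discrepancy of a toral translation is the number of visits of an orbit of length $N$ to a given set, minus its expected value. We prove that, for {\em every} affine image of the Koch snowflake, the discrepancy of a random translation divided by $N^{1-1/p}$ converges to a symmetric $p$-stable law. The index $p\in(1,2)$ is the critical integrability exponent of the Fourier transform of the snowflake, and is strictly smaller than the dimension of the boundary suggests. The result follows from a limit theorem for square-integrable observables whose large Fourier coefficients are spread over many scales.
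\end{abstract}

\section{Introduction}

Let $f$ be a function of mean zero on the torus $\T^d=\R^d/\Z^d$, and choose $(\alpha,x)\in\T^d\times\T^d$ at random. A basic problem in the theory of uniform distribution is to decide whether the ergodic sums $\sum_{n<N}f(x+n\alpha)$, suitably normalized, have a limit law. Smooth functions are coboundaries for almost every $\alpha$, so the problem concerns rough observables, above all centered indicator functions. For intervals, Kesten \cite{K60} found a Cauchy law with normalization $\log N$. Dolgopyat and Fayad treated smooth strictly convex bodies of random size \cite{DF1}, where the normalization is $N^{(d-1)/2d}$ and the limit is described by a random lattice, and boxes of random shape \cite{DF2}, where the Cauchy law reappears with normalization $(\log N)^d$. Isolated singularities on the circle are studied in \cite{SU,Liu}, and a Cauchy law for a class of flows on $\T^2$ was recently obtained in \cite{LL}. The extension of Kesten's theorem to further sets and observables is a central theme of the problem lists \cite{DF3,FK}. They ask in particular about semialgebraic sets, and whether the randomization of the shape can be dropped \cite[Questions 15 and 16]{DF3}. The proofs for indicator functions all start from an explicit asymptotic formula for the Fourier coefficients. No such formula is available when the boundary is fractal, and to our knowledge no limit law has been established for any set of this kind.

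In this paper we solve the problem for the Koch snowflake. Let $p$ be the infimum of those $s$ for which the Fourier transform of its indicator function lies in $L^s(\R^2)$. We show that $1<p<2$, and that the discrepancy divided by $N^{1-1/p}$ tends to a non-degenerate symmetric $p$-stable law. This holds for {\em every} fixed affine image of the snowflake, and along {\em all} integers $N$: there is no log-periodic oscillation, although the set is exactly self-similar. If all Fourier coefficients in a dyadic shell had comparable size, the growth exponent would be $D/4$, where $D=\log4/\log3$ is the dimension of the boundary. We prove that $1-1/p<D/4$.

The probabilistic half of the argument applies to general $f\in L^2(\T^d)$. We borrow the reduction to resonant frequencies from \cite{DF1,DF2}, and from \cite{DF2} the idea that resonances on distant scales produce a Poisson limit. Here their independence comes from a second moment estimate, so the set of relevant frequencies need not have any geometric regularity. The other half, which we carry out for the snowflake only, counts the large values of a matrix Riesz product. Transfer operators have long been used to find the $L^s$ exponents of scalar products of this type \cite{FL}. We need the exact tail, and for this we adapt the Choquet--Deny argument behind Kesten's renewal theorem for Markov chains \cite{K74}.

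Section \ref{sec:sums} contains the general limit theorem. In Section \ref{sec:states} we encode the self-similarity of the snowflake in a branching dynamics on a space of states. Sections \ref{sec:upper} and \ref{sec:asym} use it to count large values of the Fourier transform, first up to constants and then asymptotically, and Section \ref{sec:lattice} transfers the count to an arbitrary lattice of frequencies. The main theorem and the bound on the exponent are stated and proved in Section \ref{sec:main}.

\section{Ergodic sums and large Fourier coefficients}\label{sec:sums}

We write $e(z)=e^{2\pi iz}$. Throughout the paper, $\chi$ denotes a continuous function on $\R$ with compact support not containing $0$. Let $d\ge2$ and $1<p<2$, let $f\in L^2(\T^d)$ be real with mean zero, and put $\Xi(t)=\{k\in\Z^d:|\widehat f(k)|>t\}$. We make three assumptions.

\begin{enumerate}
\item[(A)] For some $\delta>0$ we have $\#(\Xi(t)\cap m\Z^d)\ll m^{-\delta}t^{-p}$, uniformly in $m\ge1$ and $t>0$.
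\item[(B)] For every $\chi$, every $m_0$ and all $c_1,\dots,c_{m_0}\in\mathbb C$, the following limit exists:
\[
\lim_{t\to0}\;t^p\sum_{k\in\Z^d}\chi\Big(t^{-1}\re\sum_{m=1}^{m_0}c_m\widehat f(mk)\Big).
\]
\item[(C)] As $t\to0$ we have $\#(\Xi(t)\cap E)=o(t^{-p})$, uniformly over all sets $E$ that are lines through the origin or shells $\{K<|k|\le2K\}$.
\end{enumerate}

\begin{theorem}\label{thm:general}
Assume {\rm(A)}, {\rm(B)} and {\rm(C)}, and let $(\alpha,x)$ have an absolutely continuous law on $\T^{2d}$. Then, for $N\to\infty$,
\begin{equation}
S_N:=N^{1/p-1}\sum_{n=0}^{N-1}f(x+n\alpha)
\end{equation}
converges in distribution to a strictly $p$-stable law, which does not depend on the law of $(\alpha,x)$. The limit is symmetric if the limits in {\rm(B)} are unchanged when $\chi(z)$ is replaced by $\chi(-z)$. It is non-degenerate if $\#\Xi(t)\gg t^{-p}$ for small $t$.
\end{theorem}

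The proof uses the classical overlap estimate of Duffin and Schaeffer \cite{DS}. For an integer $b\ge1$, let $I_{b,r}(y)$ be the number of integers $a$ coprime to $b$ with $|y-a/b|\le r$.

\begin{lemma}\label{lem:overlap}
If $b\ne b'$, then $\int_0^1I_{b,r}I_{b',r'}\,dy\le8bb'rr'$.
\end{lemma}

\begin{proof}
The integral is a sum, over $a$ mod $b$ and $a'\in\Z$, of lengths not exceeding $2\min(r,r')$. A pair contributes only if $0<|ab'-a'b|\le bb'(r+r')$. The values of $ab'-a'b$ are multiples of $\gcd(b,b')$, each attained at most $\gcd(b,b')$ times. Hence at most $2bb'(r+r')$ pairs contribute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Expectations refer to Lebesgue measure, with $\alpha\in[0,1)^d$. By approximation in $L^1$ we may assume that $(\alpha,x)$ has a continuous density $\rho$. Put $t=N^{-1/p}$ and $u_k=\widehat f(k)/t$. Let $l_k$ be the integer nearest to $k\cdot\alpha$, and $\theta_k=N(k\cdot\alpha-l_k)$. Then
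\begin{equation}
S_N=\sum_{k\ne0}u_kD_N(\theta_k)e(k\cdot x),\qquad D_N(\theta)=\frac1N\sum_{n=0}^{N-1}e(n\theta/N).
\end{equation}
We have $|D_N(\theta_k)|\le\min(1,|\theta_k|^{-1})$, and $D_N(\theta)\to D_\infty(\theta)=\int_0^1e(v\theta)\,dv$ locally uniformly. The variable $\theta_k$ is uniform on $[-N/2,N/2]$, and the residue of $l_k$ modulo $\gcd(k)$ is uniform and independent of $\theta_k$. In particular $\gcd(k,l_k)=1$ with probability $w_k=\sum_{q\mid k}\mu(q)/q$. Dyadic summation in (A) gives, for $a>0$,
\begin{equation}\label{eq:sumu}
\frac1N\sum_{k\in m\Z^d}\min(|u_k|,a|u_k|^2)\ll m^{-\delta}a^{p-1}.
\end{equation}

{\em Step 1: Truncation.} Fix $m_0$ and $\eps>0$. Put $u_k^*=\max_{1\le m\le m_0}|u_{mk}|$ and
\[
F_k(\theta,y)=2\re\sum_{m=1}^{m_0}u_{mk}D_\infty(m\theta)e(my).
\]
Let $\cK$ be the set of $k$ with $\eps<u_k^*\le1/\eps$ whose first non-zero coordinate is positive. Take an even Lipschitz function $\psi$ with $\mathbf 1_{[-1,1]}\le\psi\le\mathbf 1_{[-2,2]}$, and define
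\begin{equation}
V=\sum_{k\in\cK}V_k,\qquad V_k=\mathbf 1_{\{\gcd(k,l_k)=1\}}\,\psi(\eps\theta_k)\,F_k(\theta_k,k\cdot x).
\end{equation}
We claim that
\begin{equation}\label{eq:trunc}
\limsup_{N\to\infty}\EE\min(1,|S_N-V|^2)\le O(m_0^{-\delta})+O_{m_0}(\eps^{p-1}+\eps^{2-p}).
\end{equation}
The expected number of non-zero $V_k$ is bounded, so in proving this we may replace $D_\infty$ by $D_N$. Given a frequency $k'$, write $(k',l_{k'})=m(k,l)$ with $m\ge1$ and $(k,l)$ primitive. Then $l=l_k$ and $\theta_{k'}=m\theta_k$. For large $N$, the coefficient of $e(k'\cdot x)$ in $V$ is that in $S_N$ times a number in $[0,1]$. This number is $1$ unless
\[
m>m_0,\quad\text{or}\quad|\theta_{k'}|>1/\eps,\quad\text{or}\quad u_k^*\le\eps,\quad\text{or}\quad u_k^*>1/\eps.
\]
By Jensen's inequality and Parseval's identity in $x$, the expectation in \eqref{eq:trunc} is at most the sum over $k'$ of the integrals of $\min(1,|u_{k'}D_N(\theta_{k'})|^2)$ over these four events. Now
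\[
\int_\R\min(1,u^2,u^2/\theta^2)\,d\theta\ll\min(u,u^2),\qquad\int_{|\theta|>1/\eps}\min(1,u^2/\theta^2)\,d\theta\ll\min(u,\eps u^2).
\]
The first event requires $m\mid k'$ and $m\mid l_{k'}$, so by \eqref{eq:sumu} it contributes $O(\sum_{m>m_0}m^{-1-\delta})$. For $m\le m_0$, the other three contribute $O_{m_0}(\eps^{p-1})$, $O_{m_0}(\eps^{2-p})$ and $O_{m_0}(\eps^{p-1})$. This proves \eqref{eq:trunc}.

{\em Step 2: Independence of distant scales.} Fix $s\in\R$ and put $Y_k=e^{isV_k}-1$. We show that
\begin{equation}\label{eq:indep}
\EE(\rho\,e^{isV})=\exp\Big(\sum_{k\in\cK}\EE Y_k\Big)+o(1).
\end{equation}
In this step constants may depend on $m_0,\eps,s,\rho$. Write $k=bk_0$ with $k_0$ primitive and $b\ge1$. Then $Y_k$ is a function of $(k_0\cdot\alpha,k_0\cdot x)$ mod $1$, and
\begin{equation}\label{eq:supp}
|Y_k|\le2I_{b,\,2/(\eps Nb)}(k_0\cdot\alpha).
\end{equation}
Non-parallel frequencies give pairwise independent variables. Together with Lemma \ref{lem:overlap} this shows that $Y_k\ne0$ with probability $O(N^{-1})$, and that $Y_kY_{k'}\ne0$ with probability $O(N^{-2})$ for any distinct $k,k'\in\cK$.

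We have $\#\cK\ll N$, and by (C) each line and each dyadic shell contains $o(N)$ elements of $\cK$. Fix $\kappa>0$, and let $\Delta=\Delta_N\to\infty$ sufficiently slowly. Select the $\lfloor\kappa N\rfloor$ shortest elements of $\cK$, discard the remaining ones up to $\Delta^2$ times the largest selected length, and repeat. This produces $O(1/\kappa)$ blocks $\cK_1,\cK_2,\dots$. Only $o(N)$ elements are discarded, which changes both sides of \eqref{eq:indep} by $o(1)$. Put
\[
W_j=\sum_{k\in\cK_j}Y_k,\qquad Z_j=\rho\prod_{i\le j}\prod_{k\in\cK_i}(1+Y_k).
\]
Then $|Z_j|=\rho$, $\EE W_j=O(\kappa)$ and $\EE|W_j|^2=O(1)$. The difference between $\prod_{k\in\cK_j}(1+Y_k)$ and $1+W_j$ is bounded by a constant times the number of pairs of non-zero $Y_k$ in the block. Hence
\begin{equation}\label{eq:block}
\EE Z_j=\EE Z_{j-1}+\EE(Z_{j-1}W_j)+O(\kappa^2).
\end{equation}
Let $Q=\min_{k\in\cK_j}|k|/\Delta$, and let $\cA$ be the self-adjoint operator that averages over shifts of $\alpha$ in the ball of radius $1/(NQ)=o(1)$. For $k$ in an earlier block, such a shift changes $\theta_k$ by at most $1/\Delta$ modulo $N$. It thus changes $Y_k$ by $O(1/\Delta)$, and only on a set of measure $O(1/N)$. Therefore $\cA Z_{j-1}-Z_{j-1}\to0$ in $L^1$, and hence in $L^2$.

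For $k=bk_0\in\cK_j$, the shift of $k_0\cdot\alpha$ has density $O(1/r)$ on $[-r,r]$, where $r=|k_0|/(NQ)$ and $Nbr\ge\Delta$. By \eqref{eq:supp},
\begin{equation}\label{eq:smooth}
|\cA Y_k|\ll\frac{I_{b,2r}(k_0\cdot\alpha)}{Nbr}\ll\frac1N+\frac1\Delta.
\end{equation}
Thus $\EE|\cA Y_k|^2=o(1/N)$. The covariance of $\cA Y_k$ and $\cA Y_{k'}$ vanishes for non-parallel $k,k'$. For the $o(N^2)$ distinct parallel pairs it is $O(N^{-2})$, by \eqref{eq:smooth} and Lemma \ref{lem:overlap}. So the variance of $\cA W_j$ tends to zero, and
\[
\EE(Z_{j-1}W_j)=\EE(Z_{j-1}\,\cA W_j)+o(1)=\EE Z_{j-1}\,\EE W_j+o(1).
\]
Iterating \eqref{eq:block} gives \eqref{eq:indep} with an additional error $O(\kappa)$, and $\kappa$ is arbitrary.

{\em Step 3: The limit.} Since $\int_0^1F_k\,dy=0$, the sum in \eqref{eq:indep} is obtained from
\[
\Psi_N(s)=\int_\R\int_0^1\frac1{2N}\sum_{k\ne0}w_k\big(e^{isF_k}-1-isF_k\big)\,dy\,d\theta
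\]
by restricting to $\eps<u_k^*\le1/\eps$ and replacing $F_k$ by $\psi(\eps\theta)F_k$. Put $v=\min(1,|\theta|^{-1})$, so that $|F_k|\ll_{m_0}u_k^*v$. By \eqref{eq:sumu}, the integrand with absolute values inside the sum is $O_{m_0,s}(v^p)$. The terms with $u_k^*\le\eps$ or $u_k^*>1/\eps$ contribute $O_{m_0,s}(\eps^{2-p}+\eps^{p-1})$ to it. As $v^p$ is integrable, the effect of these modifications tends to zero with $\eps$, uniformly in $N$.

Fix $(\theta,y)$. By (B), for every $q$ the measures $N^{-1}\sum_{k\in q\Z^d}\delta_{F_k(\theta,y)}$ converge vaguely on $\R\setminus\{0\}$. Because $t$ is a continuous parameter in (B), the limit is homogeneous: it has density $c_\pm|z|^{-p-1}$ on the two half-lines. By (A) we may sum over $q$ with weights $\mu(q)/q$. Dominated convergence now shows that $\exp\Psi_N$ tends to the characteristic function $\varphi_{m_0}$ of a strictly $p$-stable law, which is symmetric under the stated condition. Letting $\eps\to0$ in \eqref{eq:trunc} and \eqref{eq:indep} yields
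\[
\limsup_{N\to\infty}|\EE(\rho\,e^{isS_N})-\varphi_{m_0}(s)|\ll(1+|s|)\,m_0^{-\delta/2}.
\]
Hence $\varphi_{m_0}$ converges locally uniformly as $m_0\to\infty$. Its limit is again a strictly $p$-stable characteristic function, and equals $\lim_N\EE(\rho\,e^{isS_N})$.

{\em Step 4: Non-degeneracy.} Suppose $\#\Xi(t)\gg N$. Since $1/w_k\ll\sum_{q\mid k}1/q$, (A) gives $\sum_{k\in\Xi(t)}1/w_k\ll N$, and so $\sum_{k\in\Xi(t)}w_k\gg N$. Count the $k\in\Xi(t)$, up to sign, with $\gcd(k,l_k)=1$ and $|\theta_k|\le1/2$. This count has mean $\gg1$ and, as in Step 2, bounded second moment. With probability $\gg1$, therefore, $S_N(\alpha,\cdot)$ has a Fourier coefficient of modulus at least $1/2$, and thus $L^1$ norm at least $1/2$. By the estimates of Step 1, its $L^2$ norm exceeds $U$ with probability at most $\sum_k\EE\min(1,|u_kD_N(\theta_k)/U|^2)\ll U^{-p}$. Fix $U$ large. The Paley--Zygmund inequality in $x$ then shows that $|S_N|>1/4$ with probability $\gg1$.
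\end{proof}

\section{The Koch snowflake and its space of states}\label{sec:states}

Identify $\R^2$ with $\mathbb C$, and let $\zeta=e^{i\pi/3}$. Let $\Lambda$ be the lattice dual to $\cE=\Z[\zeta]$ under the Euclidean scalar product. Multiplication by $A=i\sqrt3$ maps each of these lattices onto a sublattice of index three, and $A^2=-3$. Let $\Omega$ be the solid Koch snowflake with outer tips $\zeta^j/2$. We use its classical dissection \cite{Burns} into seven snowflakes, disjoint up to null sets,
\[
\Omega=A^{-1}\Omega\;\cup\;\bigcup_{j=0}^5\tfrac13(\Omega+\zeta^j).
\]
The Fourier transform $\phi(\xi)=\int_\Omega e(-\xi\cdot z)\,dz$ is real and even. Put $x_j=\xi\cdot\zeta^{2j}$, so that $x_0+x_1+x_2=0$, and
\[
g(\xi)=e(x_0)+e(x_1)+e(x_2),\qquad h=2\re g.
\]
The dissection gives $9\phi(A^2\xi)=3\phi(A\xi)+h(\xi)\phi(\xi)$, that is,
\begin{equation}\label{eq:cocycle}
\Phi(A\xi)=M(\xi)\Phi(\xi),\qquad\Phi(\xi)=\begin{pmatrix}3\phi(A\xi)\\ \phi(\xi)\end{pmatrix},\qquad M=\frac13\begin{pmatrix}1&h\\1&0\end{pmatrix}.
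\end{equation}
The coordinates of $A\xi$ are $(x_2-x_1,x_0-x_2,x_1-x_0)$, whence $|g(\xi)|^2=3+h(A\xi)$.

We call the points of $\Lambda_1=A^{-1}\Lambda=\{x_0\equiv x_1\equiv x_2\bmod1\}$ {\em singular}. There $|g|$ takes its maximal value $3$, and $h=6$ on $\Lambda$ while $h=-3$ on $\Lambda_1\setminus\Lambda$. Translation by a point of $\Lambda_1\setminus\Lambda$ multiplies $g$ by a primitive cube root of unity. Three unit numbers have sum zero only if they form an equilateral triangle. It follows that $g(\xi)=0$ if and only if $A\xi\in\Lambda_1\setminus\Lambda$, and that the derivative of $g\colon\R^2\to\mathbb C$ is invertible at these zeros.

The function $\phi^\sharp(\xi)=3\phi(A\xi)+h(\xi)\phi(\xi)/3$ satisfies
\[
\phi^\sharp\circ A=\tfrac19|g|^2\phi^\sharp+\tfrac13\big(1-\tfrac19|g|^2\big)h\phi.
\]
Hence $\phi^\sharp$ vanishes on $\Lambda_1\setminus\Lambda$ and is $A$-invariant on $\Lambda_1$, so it vanishes on all of $\Lambda_1\setminus\{0\}$. The following definition builds this cancellation into the norm of a covector.

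Let $q$ be a positive integer prime to $3$, and $T_q=\R^2/q\Lambda$. The map $A$ is a three-fold covering of $T_q$. A {\em state} over a non-singular point $\eta\in T_q$ is a pair $X=(\eta,w)$ with $w$ a row vector in $\R^2$. We write $w=(a,\,b+h(\eta)a/3)$ and set
\[
\|X\|=|a|\dist(\eta,\Lambda_1)+|b|.
\]
Near a singular point $\sigma$ we use the coordinates $(\eta,y,b)$, where $y=a(\eta-\sigma)\in\R^2$. As states over $\sigma$ we adjoin all triples $(\sigma,y,b)$ with $y\in\R^2$ and $b\in\R$, of norm $|y|+|b|$. Let $\cX_q$ be the resulting space, with the topology given by these coordinates. Real scalars act on each fiber, the set $\{\|X\|\le1\}$ is compact, and the states over non-singular points are dense.

If $\xi\in\R^2$ is a lift of the base point $\eta$ of $X$, and $|\xi|>1$, we put
\[
X[\xi]=w\Phi(\xi)=a\phi^\sharp(\xi)+b\phi(\xi).
\]
For $\xi$ near $\sigma\in\Lambda_1\setminus\{0\}$ this equals
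\begin{equation}\label{eq:jet}
X[\xi]=b\phi(\xi)+\int_0^1y\cdot\nabla\phi^\sharp(\sigma+s(\xi-\sigma))\,ds,
\end{equation}
which extends the definition continuously to all states. Sums and counts involving $X[\xi]$ always run over the lifts with $|\xi|>1$.

A state $X=(\eta,w)$ has three {\em children} $X'=(\eta',wM(\eta'))$, where $A\eta'=\eta$. With $g$ and $h$ evaluated at $\eta'$, their coordinates are
\[
a'=\tfrac19|g|^2a+\tfrac13b,\qquad b'=\tfrac13h\big((1-\tfrac19|g|^2)a-\tfrac13b\big).
\]
Suppose $\eta$ is near a singular point $\sigma$, and $\eta'$ is near the preimage $\sigma'$ of $\sigma$. Up to errors $O(|\eta-\sigma|\,\|X\|)$ we then have
\begin{align}
y'&=A^{-1}y,&b'&=-\tfrac19h(\sigma')\,b&&(\sigma\in\Lambda),\label{eq:child1}\\
a'&=\tfrac13b,&b'&=\tfrac13\nabla h(\sigma')\cdot A^{-1}y&&(\sigma\in\Lambda_1\setminus\Lambda).\label{eq:child2}
\end{align}
So children are defined by continuity on all of $\cX_q$. Every state has $3^j$ {\em descendants} of generation $j\ge0$. For any lift $\xi$ of $\eta$, let $X^{\xi,j}$ be the one over $A^{-j}\xi$. By \eqref{eq:cocycle},
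\begin{equation}\label{eq:desc}
X[\xi]=X^{\xi,j}[A^{-j}\xi]\qquad(|A^{-j}\xi|>1).
\end{equation}

\begin{lemma}\label{lem:minimal}
Let $\mathcal C\subset\cX_q$ be closed, and invariant under scalars and under passage to children. If $\mathcal C$ contains a non-zero state, then $\mathcal C=\cX_q$.
\end{lemma}

\begin{proof}
Call $\eta'$ a regular preimage of $\eta$ if $A^j\eta'=\eta$ for some $j$, and $h(A^i\eta')\ne0$ for $0\le i<j$. We first show that the regular preimages of a non-singular $\eta$ are dense. The three immediate preimages of a non-singular point are non-singular, and the values of $g$ there are non-zero and differ by cube roots of unity. So $h\ne0$ at two of them at least. Choosing two at each step gives $2^J$ regular preimages in generation $J$. Let $\mu$ be a weak limit of the uniform measures on these sets. The preimages of a point under $A^j$ are $\gg3^{-j/2}$ apart, so a ball of radius $3^{-j/2}$ has $\mu$-measure $O(2^{-j})$. Since $2>\sqrt3$, the measure $\mu$ vanishes on sets of finite length. Its support therefore contains a point $\eta_1$ outside $\bigcup_jA^j\{h=0\}$. All iterated preimages of $\eta_1$ are regular, and they are dense. As $h\ne0$ is an open condition, they are limits of regular preimages of $\eta$.

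By \eqref{eq:child1}, a non-zero state over $\Lambda$ has a non-zero child over $\Lambda_1\setminus\Lambda$. By \eqref{eq:child2}, a non-zero state over $\Lambda_1\setminus\Lambda$ has a non-zero child over a non-singular point: the three vectors $\nabla h(\sigma')$ span $\R^2$, because the derivative of $g$ is invertible there. Since $M$ is invertible where $h\ne0$, the first paragraph and compactness show that $\mathcal C$ contains a non-zero state over every point.

The map $A$ permutes the finite set $(\frac12\Lambda\setminus\Lambda)/q\Lambda$, on which $h=-2$. There $3M$ has eigenvalues $(1\pm i\sqrt7)/2$. Their ratio $(-3+i\sqrt7)/4$ is not an algebraic integer, so $M$ acts on lines as an irrational rotation. Hence $\mathcal C$ contains the whole fiber over such a point. It then contains the fibers over the regular preimages of that point, and these are dense in $\cX_q$.
\end{proof}

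Let $X_*$ be the state over $0$ with $y=0$ and $b=1$. Its child over $0$ is $-\frac23X_*$.

\begin{lemma}\label{lem:attract}
As $j\to\infty$, we have $(-\frac32)^jX^{\xi,j}\to c(\xi,X)X_*$ locally uniformly in $(\xi,X)$, where $c$ is continuous and $c(0,X_*)=1$. For every state $X$ there is a lift $\xi$ with $|\xi|\ll1$ and $|c(\xi,X)|\gg\|X\|$.
\end{lemma}

\begin{proof}
The base point of $X_j=X^{\xi,j}$ is $O(3^{-j/2})$. By \eqref{eq:child1}, for large $j$ we have $y_{j+1}=A^{-1}y_j$ and $b_{j+1}=-\frac23b_j$, up to errors $O(3^{-j/2}\|X_j\|)$. Since $1/\sqrt3<2/3$, the sequence $(\frac32)^j\|X_j\|$ is bounded, $(-\frac32)^jb_j$ converges, and $(\frac32)^jy_j\to0$, all locally uniformly. By Lemma \ref{lem:minimal}, every non-zero $X$ has descendants with multiples arbitrarily close to $X_*$. So $c(\xi,X)\ne0$ for some lift $\xi$. The uniform bounds follow from the compactness of $\{\|X\|=1\}$.
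\end{proof}

\section{Large values of the Fourier transform: upper bounds}\label{sec:upper}

From now on
\begin{equation}\label{eq:p}
p=\inf\{s\ge1:\phi\in L^s(\R^2)\}.
\end{equation}
For $n\in\Lambda$, let $\beta_n$ be the $C^2$ norm of $\Phi$ on the disc of radius $2$ about $n$. Since $\Omega$ is bounded, $\Phi$ equals its convolution with a Schwartz function, and so
\begin{equation}\label{eq:PP}
\beta_n\ll\int|\Phi(\xi)|\,(1+|\xi-n|)^{-3}\,d\xi.
\end{equation}
The operator on the right is bounded from $L^s$ to $\ell^s$, uniformly for $1\le s\le\infty$. By real interpolation it also maps weak $L^s$ to weak $\ell^s$ for $1<s<\infty$. If $n$ is a point of $\Lambda$ nearest to $\xi$, then \eqref{eq:jet} gives
\begin{equation}\label{eq:local}
|X[\xi]|\ll\|X\|\beta_n,\qquad|X[\xi]-\widetilde X[\tilde\xi]|\le\eps\beta_n.
\end{equation}
The second bound holds whenever $X,\widetilde X$ have norm at most $2$ and are sufficiently close in terms of $\eps$. Here $\tilde\xi$ is the lift of the base point of $\widetilde X$ that is close to $\xi$.

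By Lemma \ref{lem:minimal} and \eqref{eq:desc}, no non-zero state has $X[\xi]=0$ for all lifts. By compactness there is thus $R=R(q)$ with
\begin{equation}\label{eq:norm}
\max_{1<|\xi|<R}|X[\xi]|\asymp\|X\|.
\end{equation}
Writing $\sum^{(j)}$ for a sum over the descendants $Y$ of $X$ in generation $j$, we obtain
\begin{equation}\label{eq:shell}
\sum\nolimits^{(j)}\|Y\|^s\asymp\sum_{1<|A^{-j}\xi|<R}|X[\xi]|^s.
\end{equation}
Let $Z_j(s)$ be the supremum of the left side over $\|X\|=1$. It is submultiplicative in $j$, continuous in $s$, and independent of $q$.

\begin{lemma}\label{lem:p}
We have $1<p<2$ and $\phi\notin L^p$. The sequence $Z_j(2)$ decays exponentially.
\end{lemma}

\begin{proof}
Note that $h=2\cos2\pi x_0+4\cos\pi x_0\,\cos\pi(2x_1+x_0)$. By Jensen's formula, the mean of $\log|h|$ over $x_1$ is at least $\log|2\cos\pi x_0|$, with strict inequality for $x_0$ near $1/2$. The latter function has mean zero, so the mean $\mathfrak m$ of $\log|h|$ over $T_1$ is positive.

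Now $|\det M|=|h|/9$. Hence for $w=(1,0)$ or $w=(0,1)$, the descendant $Y$ of $(A^j\eta',w)$ over $\eta'$ in generation $j$ satisfies
\[
\|Y\|\gg\dist(\eta',\Lambda_1)\prod_{i=0}^{j-1}\tfrac13|h(A^i\eta')|^{1/2}.
\]
Integrate \eqref{eq:shell} over the base point for both choices of $w$. Jensen's inequality gives
\[
\int_{1<|A^{-j}\xi|<R}|\Phi|^s\,d\xi\gg3^j\big(e^{\mathfrak m/2}/3\big)^{sj}.
\]
This is unbounded when $s$ is close to $1$, so $p>1$.

If $\phi\in L^s$, then $Z_j(s)\to0$ by \eqref{eq:PP}, \eqref{eq:local} and \eqref{eq:shell}. So for some $j$ we have $Z_j(s')<1$ for all $s'$ near $s$, and the sequence $Z_j(s')$ decays exponentially for these $s'$. Integrating \eqref{eq:shell} with $w=(0,1)$ shows that $\phi\in L^{s'}$. Since $\phi\in L^2$, the remaining claims follow.
\end{proof}

The next construction is modelled on Patterson's construction of conformal measures \cite{Pat}.

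\begin{lemma}\label{lem:H}
There is a continuous function $H$ on $\cX_1$ with
\[
H(cX)=|c|^pH(X),\qquad H(X)\asymp\|X\|^p,\qquad H(X)=\sum_{X'}H(X'),
\]
where $X'$ runs over the children of $X$.
\end{lemma}

\begin{proof}
Put $H_s(X)=\|\phi\|_s^{-s}\sum_\xi|X[\xi]|^s$ and let $s\downarrow p$, so that $\|\phi\|_s\to\infty$. Any bounded number of terms is then negligible. By \eqref{eq:PP}, \eqref{eq:local} and the Arzel\`a--Ascoli argument, a subsequence converges locally uniformly to a continuous $H\ge0$. It is homogeneous, and additive over children by \eqref{eq:desc}. Its integral over the states with $w=(0,1)$ is $1$. By Lemma \ref{lem:minimal}, the set $\{H=0\}$ contains no non-zero state.
\end{proof}

We also write $H$ for the pull-back of this function to $\cX_q$.

\begin{lemma}\label{lem:weak}
For $t>0$, a state $X$ has $O(\|X\|^pt^{-p})$ descendants of norm greater than $t$, and $O(\|X\|^pt^{-p})$ lifts with $|X[\xi]|>t$. Moreover $\leb\{|\Phi|>t\}\ll t^{-p}$ and $\#\{n:\beta_n>t\}\ll t^{-p}$.
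\end{lemma}

\begin{proof}
On each line of descent from $X$, take the first state $Y$ with $\|Y\|\le2u$. By additivity, the values $H(Y)$ sum to at most $H(X)$. Since $\sum_jZ_j(2)<\infty$, each $Y$ has $\ll(\|Y\|/u)^2\ll(\|Y\|/u)^p$ descendants of norm greater than $u$. So $X$ has $O(\|X\|^pu^{-p})$ descendants with norm in $(u,2u]$. Summing over $u=2^it$ gives the first claim. For the second, use \eqref{eq:desc} with $1<|A^{-j}\xi|\le\sqrt3$; each descendant accounts for boundedly many lifts. The third follows by integration over the base point, and the fourth from \eqref{eq:PP}.
\end{proof}

Let $\chi$ be Lipschitz and let $X,\widetilde X$ be as in \eqref{eq:local}. Since $p>1$, Lemma \ref{lem:weak} gives $\sum_{\beta_n>t}\beta_n\ll t^{1-p}$. Therefore
\begin{equation}\label{eq:equi}
t^p\sum_\xi\big|\chi(X[\xi]/t)-\chi(\widetilde X[\tilde\xi]/t)\big|\ll\eps+t^p,
\end{equation}
where the term $t^p$ accounts for lifts that cross the unit circle.

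\section{Large values of the Fourier transform: asymptotics}\label{sec:asym}

This section establishes the following four propositions.

\begin{prop}\label{prop:renewal}
There is $\kappa_0>0$ such that, for every $q$ prime to $3$, and uniformly for $X\in\cX_q$ of bounded norm,
\[
\lim_{t\to0}t^p\sum_\xi\chi(X[\xi]/t)=q^{-2}H(X)I(\chi),\qquad I(\chi)=\kappa_0\int_\R\frac{\chi(z)}{|z|^{p+1}}\,dz.
\]
\end{prop}

\begin{prop}\label{prop:twist}
If $\gamma\in\R^2\setminus\Q\cE$, then $t^p\sum_\xi e(\gamma\cdot\xi)\chi(X[\xi]/t)\to0$ as $t\to0$, uniformly for $X\in\cX_1$ of bounded norm.
\end{prop}

\begin{prop}\label{prop:spread}
As $t\to0$, we have $\leb\{K<|\xi|\le2K:|\phi(\xi)|>t\}=o(t^{-p})$ uniformly in $K$.
\end{prop}

\begin{prop}\label{prop:mult}
If $m<m'$ are positive integers prime to $3$, then, as $t\to0$,
\[
\leb\{\xi:|\Phi(m\xi)|>t,\ |\Phi(m'\xi)|>t\}=o(t^{-p}).
\]
\end{prop}

By Lemma \ref{lem:weak} it suffices to consider Lipschitz $\chi$. The proofs use the Markov chain $(X_j)$ on non-zero states that moves from $X$ to its child $X'$ with probability $H(X')/H(X)$. Its transition operator $P$ commutes with the action of scalars. We need the following lemma of Choquet--Deny type.

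\begin{lemma}\label{lem:CD}
Let $G_0,G_1,\dots$ be uniformly bounded functions on the non-zero states of $\cX_q$, with $G_j=PG_{j+1}$. Suppose the functions $X\mapsto G_j(cX)$, for $j\ge0$ and $c>0$, are equicontinuous on $\{\frac12\le\|X\|\le2\}$. Then there is $\ell\ge1$ with $G_0(2^\ell X)=G_0(X)$ for all $X$. If $G_j$ does not depend on $j$, it is constant.
\end{lemma}

\begin{proof}
Suppose some non-zero $Y$ has $\lambda Y$, with $\lambda\ne0$, as a descendant of generation $\ell$. We claim that
\begin{equation}\label{eq:period}
G_\ell(\lambda X)=G_0(X)\quad\text{for all non-zero }X.
\end{equation}
Start the chain at $X$. Both $G_j(X_j)$ and $\Delta_j=G_{j+\ell}(\lambda X_j)-G_j(X_j)$ are bounded martingales. The increments of the first are square-summable in mean, so almost surely
\[
\EE\big(|G_{j+\ell}(X_{j+\ell})-G_j(X_j)|^2\bigm|X_j\big)\to0.
\]
By Lemma \ref{lem:minimal} and compactness, the chain enters a given open cone within a bounded time with probability bounded below, wherever it starts. So it almost surely visits every conical neighborhood of $\R Y$ infinitely often. When $X_j$ is in a small such neighborhood, $X_{j+\ell}/\|X_j\|$ is close to $\lambda X_j/\|X_j\|$ with conditional probability at least $|\lambda|^p/2$. Hence $\liminf|\Delta_j|=0$. Martingale convergence now gives $\Delta_0=0$, which is \eqref{eq:period}.

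The state $X_*$ allows $\lambda=(-\frac23)^\ell$ for any $\ell$. Next take the point with coordinates $(1,2,-3)/7$. Modulo $\Lambda$, the map $A$ permutes its coordinates cyclically. Its orbit in $T_q$ is periodic, and on this orbit $h=-1$, so that $(3M)^6$ is the identity. Thus $\lambda=3^{-\ell}$ is allowed for some multiple $\ell$ of $6$. Comparing the two cases of \eqref{eq:period} proves the first assertion.

If $G_j=G$ for all $j$, then $G$ is invariant under $-\frac23$ and $3^{-\ell}$. These generate a dense subgroup of $\R^\times$, so $G$ is invariant under all non-zero scalars. We may assume $G$ is real. The set where it attains its maximum, together with the zero states, satisfies the hypotheses of Lemma \ref{lem:minimal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:renewal}]
The function $G(X)=H(X)^{-1}\sum_\xi\chi(X[\xi])$ is bounded by Lemma \ref{lem:weak}. By \eqref{eq:desc},
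\begin{equation}\label{eq:defect}
H(X)\,(G-PG)(X)=\sum_{1<|\xi|\le\sqrt3}\chi(X[\xi])=O(1).
\end{equation}
By \eqref{eq:equi}, every sequence $t\to0$ has a subsequence along which $G(X/t)$ converges locally uniformly. The limit is constant by Lemma \ref{lem:CD}. So for each $\eps>0$, the oscillation of $G$ on $\{\eps K\le\|X\|\le K\}$ tends to zero as $K\to\infty$.

Start the chain at $X$ with $\|X\|>K$, and let $\tau$ be the first time at which its norm is at most $K$. There are $O(H(X)K^{-p})$ descendants of norm greater than $K$. With \eqref{eq:defect} this gives
\[
G(X)=\EE\,G(X_\tau)+O(K^{-p}),\qquad\mathbb P(\|X_\tau\|<\eps K)\ll\eps^p.
\]
Hence the oscillation of $G$ on $\{\|X\|>K\}$ tends to zero, and $G(X)$ has a limit $I_q(\chi)$ as $\|X\|\to\infty$. This is a positive linear functional of $\chi$. Replacing $X$ by $cX$ shows that $I_q(\chi(c\,\cdot))=|c|^pI_q(\chi)$ for real $c\ne0$, so $I_1$ has the stated form. A state in $\cX_1$ lies below $q^2$ states in $\cX_q$, whence $I_1=q^2I_q$.

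To see that $\kappa_0>0$, take $K=1$ and fix $\eps$ with $\mathbb P(\|X_\tau\|<\eps)\le\frac12$. By \eqref{eq:norm} there is $\chi\ge0$ with $G\ge1$ on $\{\eps\le\|X\|\le1\}$. The expression \eqref{eq:defect} is then non-negative, so $G(X)\ge\EE\,G(X_\tau)\ge\frac12$ for $\|X\|>1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twist}]
Put $\gamma_j=(-A)^j\gamma$, so that $\gamma_j\cdot A\xi=\gamma_{j+1}\cdot\xi$. The functions
\[
G_j(X)=H(X)^{-1}\sum_\xi e(\gamma_j\cdot\xi)\chi(X[\xi])
\]
are uniformly bounded, and $G_j=P^iG_{j+i}+O_i(\|X\|^{-p})$. So $\limsup_{\|X\|\to\infty}|G_j(X)|$ is non-decreasing in $j$. We must show that its limit $a_\infty$ is zero.

Lemma \ref{lem:attract}, applied to a child of $X_*$ over $\Lambda_1\setminus\Lambda$, provides a non-zero $n\in\Lambda$ with $c(n,X_*)\ne0$. By rotational symmetry $\zeta n$ has the same property. Also $c(An,X_*)=c(n,X_*)$, because the child of $X_*$ over $0$ is $-\frac23X_*$. Let $\Gamma\subset\Q\cE$ be the lattice dual to $(A-1)n\cE$; it is $A$-invariant. The distance from $\gamma_j$ to $\Gamma$ is never zero, and is multiplied by $\sqrt3$ whenever it is small, so it does not tend to zero. After possibly replacing $n$ by $\zeta n$, there are therefore $\delta>0$ and infinitely many $j$ with
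\begin{equation}\label{eq:phase}
|e(\gamma_j\cdot(A-1)n)-1|\ge\delta.
\end{equation}

Fix $\eps>0$. For a state $Y$ over a point $\eta$ near $0$, put $Y_1=Y^{\eta+n,i}$ and $Y_2=Y^{\eta+An,i}$. By Lemma \ref{lem:attract} we can choose $i$, and then a conical neighborhood $\mathcal U$ of $\R X_*$, with the following property. For $Y\in\mathcal U$ we have $\|Y_1\|\gg_i\|Y\|$, and the states $Y_1/\|Y_1\|$ and $Y_2/\|Y_1\|$ are so close that \eqref{eq:equi} applies and their values of $H$ differ by at most $\eps$. Corresponding lifts of their base points differ by $A^{-i}(A-1)n$. Thus, for large $\|Y\|$ and uniformly in $j$,
\begin{equation}\label{eq:two}
G_{j+i}(Y_2)=e(\gamma_j\cdot(A-1)n)\,G_{j+i}(Y_1)+O(\eps).
\end{equation}
By Lemma \ref{lem:attract} again, there is $i_0$ such that every non-zero $X$ has a descendant $Y\in\mathcal U$ of generation $i_0$ with $\|Y\|\gg_{i_0}\|X\|$. Let $j\to\infty$ subject to \eqref{eq:phase}, and for each $j$ choose $X$ of sufficiently large norm with $|G_{j-i_0}(X)|=a_\infty+o(1)$. Up to $o(1)$, the number $G_{j-i_0}(X)$ is a convex combination of values of $G_{j+i}$ of modulus at most $a_\infty+o(1)$, in which $Y_1$ and $Y_2$ have weights bounded below. Since a disc is strictly convex, both $G_{j+i}(Y_1)$ and $G_{j+i}(Y_2)$ equal $G_{j-i_0}(X)+o(1)$. Now \eqref{eq:phase} and \eqref{eq:two} give $\delta a_\infty\ll\eps$, and so $a_\infty=0$.
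\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spread}]
Take $q=1$ and $\chi\ge0$. Let $\psi\ge0$ be Lipschitz, compactly supported in $\{|\xi|>1\}$, and equal to $1$ for $2\le|\xi|\le8$. Put
\[
F_j(X)=H(X)^{-1}\sum_\xi\psi(A^{-j}\xi)\chi(X[\xi]).
\]
Then $F_{j+1}=PF_j$, and by \eqref{eq:desc} and Lemma \ref{lem:H},
\begin{equation}\label{eq:L1}
\int_0^\infty F_j(cX)\,\frac{dc}c\ll H(X)^{-1}\sum_\xi\psi(A^{-j}\xi)|X[\xi]|^p\ll1.
\end{equation}
Given sequences $j\to\infty$ and $t\to0$, we use \eqref{eq:equi} to pass to a subsequence along which $F_{j-i}(X/t)\to G_i(X)$ locally uniformly, for every $i\ge0$. By Lemma \ref{lem:CD}, the continuous non-negative function $G_0(cX)$ is periodic in $\log c$. By \eqref{eq:L1} and Fatou's lemma it is integrable in $\log c$, so it vanishes. Hence $F_j(X/t)\to0$ as $t\to0$, uniformly in $j$ and $\|X\|=1$; the case of bounded $j$ is trivial. Integration over the states with $w=(0,1)$ proves the claim for the set where $t<|\phi|\le Ut$, with $U$ fixed. The set where $|\phi|>Ut$ has measure $O(U^{-p}t^{-p})$.
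\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mult}]
Take $q=m'$. For $\gamma\in q^{-1}\cE$, regard $e_\gamma(\eta)=e(\gamma\cdot\eta)$ as a function on $\cX_q$. If $I(\chi)=q^2$, then Proposition \ref{prop:renewal} and \eqref{eq:desc} give
\[
H(X)\,P^je_\gamma(X)=\lim_{t\to0}t^p\sum_\xi e(\gamma\cdot A^{-j}\xi)\chi(X[\xi]/t).
\]
By \eqref{eq:equi}, the functions $P^je_\gamma$ are equicontinuous on $\{\|X\|=1\}$. The limit points of their Ces\`aro means are $P$-invariant, hence constant by Lemma \ref{lem:CD}. Let $\nu$ be a stationary probability measure for the chain induced on the compact space $\{\|X\|=1\}$. Integrating against $\nu$ shows that the Ces\`aro means converge uniformly to $\widehat\nu(\gamma)=\int e_\gamma\,d\nu$. Expanding the square and using the Markov property, we obtain, uniformly in $X_0$,
\begin{equation}\label{eq:LLN}
\EE\Big|\frac1J\sum_{j=0}^{J-1}e_\gamma(X_j)-\widehat\nu(\gamma)\Big|^2\to0\qquad(J\to\infty).
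\end{equation}

The group $\Lambda/q\Lambda$ acts on $\cX_q$ by translating base points. Translating a state by $An$ translates its children by $n$, and $A$ permutes $\Lambda/q\Lambda$. So the average of the translates of $\nu$ is also stationary, and therefore $\widehat\nu(\gamma)=0$ for $\gamma\notin\cE$. By stationarity and Lemma \ref{lem:attract}, the projection of $\nu$ to $T_1$ gives mass $\gg(2/3)^{pj}\ge(4/9)^j$ to a disc of area $O(3^{-j})$ about $0$. It is thus not Haar measure. Let $\gamma$ be a shortest non-zero element of $\cE$ with $\widehat\nu(\gamma)\ne0$. Then $\gamma'=m\gamma/m'$ is shorter, so $\widehat\nu(\gamma')=0$.

Put $B_J^\gamma(\xi)=J^{-1}\sum_{j<J}e(\gamma\cdot A^{-j}\xi)$ and $\eps=|\widehat\nu(\gamma)|/3$. Group the lifts of a state $X$ according to the descendant $Y=X^{\xi,J}$. On each group $B_J^\gamma$ is constant, and by Lemma \ref{lem:weak} the group has $O(H(Y)t^{-p}+1)$ members with $|X[\xi]|>t/2$. Integrating over the base point and using \eqref{eq:LLN}, we find
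\[
\lim_{J\to\infty}\limsup_{t\to0}\;t^p\leb\{\xi:|\Phi(\xi)|>t,\ |B_J^\gamma(\xi)-\widehat\nu(\gamma)|>\eps\}=0.
\]
The same holds for $\gamma'$. But $B_J^\gamma(m\xi)=B_J^{\gamma'}(m'\xi)$, and this number cannot be within $\eps$ of both $\widehat\nu(\gamma)$ and $0$.
\end{proof}

\section{Large values on a lattice}\label{sec:lattice}

We now sample $\phi$ on a lattice $L=B\Z^2$, with $B\in\mathrm{GL}(2,\R)$. No relation between $L$ and $\Lambda$ is assumed.

\begin{theorem}\label{thm:lattice}
The coefficients $\widehat f(k)=\phi(Bk)$, $k\in\Z^2\setminus\{0\}$, satisfy {\rm(A)}, {\rm(B)} and {\rm(C)}. The limits in {\rm(B)} are constant multiples of $I(\chi)$, and $\#\Xi(t)\gg t^{-p}$ for small $t$.
\end{theorem}

The proof passes between sums and integrals. Let $\rho_\eps$ be the $L$-periodization of a continuous probability density supported in the disc of radius $\eps<1$. Let $F$ be a finite real linear combination of the functions $\phi(m\xi)$. By Lemma \ref{lem:weak}, the $C^1$ norms of $F$ on the unit discs about the points of $L$ form a sequence in weak $\ell^p$. As in \eqref{eq:equi}, for Lipschitz $\chi$ this gives
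\begin{equation}\label{eq:sample}
t^p\sum_{\xi\in L}\chi(F(\xi)/t)=t^p\int\rho_\eps\,\chi(F/t)\,d\xi+O(\eps).
\end{equation}
The dual lattice $L^*$ meets $\cE[\frac13]=\bigcup_j3^{-j}\cE$ in a finitely generated group. We can therefore fix $l\ge0$ with $L^*\cap\cE[\frac13]\subset3^{-l}\cE$.

\begin{lemma}\label{lem:sample}
Let $F$ be a finite real linear combination of the functions $\phi(3^j\xi)$, $j\ge0$. There is a continuous function $H_l\ge0$ on $\R^2/3^l\Lambda$, depending only on $F$ and $l$, such that
\[
\lim_{t\to0}t^p\sum_{\xi\in L}\chi(F(\xi)/t)=\frac{I(\chi)}{\operatorname{covol}L}\int H_l\,d\mu_L,
\]
where $\mu_L$ is the Haar probability measure on the closure of the image of $L$. If $F=\phi$, the integral is positive.
\end{lemma}

\begin{proof}
By \eqref{eq:cocycle} we have $F=w\Phi$ for a smooth $\Lambda$-periodic row vector $w$. Let $X_\xi=(\xi,w(\xi))$, extended by continuity to singular points, and put $H_l(\xi)=9^l\leb(T_1)\,H(X_\xi^{\xi,2l})$. Write $\langle\,\cdot\,\rangle$ for the mean of an almost periodic function on $\R^2$. We claim that, for every $\gamma\in L^*$,
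\begin{equation}\label{eq:mean}
t^p\int e_\gamma\,\chi(F/t)\,d\xi\to I(\chi)\,\langle e_\gamma H_l\rangle.
\end{equation}
If $\gamma\in(3^lq)^{-1}\cE$, split $\R^2$ into cosets of $3^lq\Lambda$. The map $A^{-2l}$ takes each of them to a coset of $q\Lambda$, so \eqref{eq:mean} follows from \eqref{eq:desc} and Proposition \ref{prop:renewal}. This covers $\gamma\in L^*\cap\cE[\frac13]$. For all other $\gamma$ the right side of \eqref{eq:mean} vanishes. The left side tends to zero by the same argument with a larger $l$ if $\gamma\in\Q\cE$, and by Proposition \ref{prop:twist} if $\gamma\notin\Q\cE$.

By uniform approximation, \eqref{eq:mean} holds with $\rho_\eps$ in place of $e_\gamma$. As $\eps\to0$, the mean $\langle\rho_\eps H_l\rangle$ tends to $(\operatorname{covol}L)^{-1}\int H_l\,d\mu_L$, and \eqref{eq:sample} gives the formula. If $F=\phi$, then $X_0=X_*$. So $H_l(0)>0$, and $0$ lies in the support of $\mu_L$.
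\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
The lower bound on $\#\Xi(t)$ is contained in Lemma \ref{lem:sample}.

For bounded $m$, (A) follows from Lemma \ref{lem:weak}. For large $m$, let $j$ be maximal such that distinct points of $A^{-j}mL$ are at distance at least $2$. Then $3^{j/2}\asymp m$, so by Lemma \ref{lem:p} we have $Z_j(2)^{1/2}\ll m^{-\delta'}$ for some $\delta'>0$. By \eqref{eq:desc} and \eqref{eq:local}, every non-zero $\xi\in mL$ satisfies $|\phi(\xi)|\ll m^{-\delta'}\beta_n$, where $n$ is nearest to $A^{-j}\xi$. Each $n$ occurs boundedly often, so Lemma \ref{lem:weak} gives (A) with $\delta=p\delta'$.

In (B) we may take the $c_m$ real and $\chi$ Lipschitz. Write
\[
F(\xi)=\sum_mc_m\phi(m\xi)=\sum_{3\nmid m}F_m(m\xi),
\]
with each $F_m$ as in Lemma \ref{lem:sample}; in particular $|F_m|\ll|\Phi|$. The function
\[
\chi(F(\xi)/t)-\sum_{3\nmid m}\chi(F_m(m\xi)/t)
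\]
is bounded, and supported on a set of measure $O(t^{-p})$. It is $O(\eps')$ unless two of the numbers $|F_m(m\xi)|$ exceed $\eps't$. By Proposition \ref{prop:mult}, the latter happens on a set of measure $o(t^{-p})$. So the $L^1$ norm of this function is $o(t^{-p})$. Applying \eqref{eq:sample} to each term, and letting first $t\to0$ and then $\eps\to0$, we get
\[
t^p\sum_{\xi\in L}\chi(F(\xi)/t)=\sum_{3\nmid m}t^p\sum_{\xi\in mL}\chi(F_m(\xi)/t)+o(1).
\]
Lemma \ref{lem:sample} for the lattices $mL$ now gives (B).

In proving (C) we may disregard the points of $L$ for which the $C^1$ norm of $\phi$ on the surrounding unit disc exceeds $Ut$, with $U$ large and fixed, since there are only $O(U^{-p}t^{-p})$ of them. Any other point with $|\phi|>t$ is the center of a disc of radius $1/(4U)$ on which $|\phi|>t/2$. The statement for shells thus follows from Proposition \ref{prop:spread}. For lines, let $q>3$ be prime. The points of $L$ on a line through the origin lie in one of the finitely many sublattices $L'$ of index $q$. The same $l$ serves for $L'$ as for $L$, because $q(L')^*\subset L^*$. Lemma \ref{lem:sample} for $L'$ shows that, for small $t$, every line carries $O(q^{-1}t^{-p})$ of the remaining points. Now let $q\to\infty$.
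\end{proof}

\section{Discrepancy relative to the snowflake}\label{sec:main}

Let $\Omega'$ be the image of the Koch snowflake under an invertible affine map of $\R^2$. We view it on $\T^2$, counting overlaps with multiplicity, and define the discrepancy
\begin{equation}
\mathcal D_N(\alpha,x)=\sum_{n=0}^{N-1}\sum_{m\in\Z^2}\mathbf 1_{\Omega'}(x+n\alpha+m)-N\leb\Omega'.
\end{equation}

\begin{maintheorem}\label{thm:main}
Let $p\in(1,2)$ be given by \eqref{eq:p}. For every $\Omega'$ there is a constant $c>0$ such that, for every absolutely continuous probability measure $\lambda$ on $\T^2\times\T^2$ and every $s\in\R$,
\begin{equation}
\lim_{N\to\infty}\int\exp\Big(is\,\frac{\mathcal D_N(\alpha,x)}{N^{1-1/p}}\Big)\,d\lambda(\alpha,x)=e^{-c|s|^p}.
\end{equation}
\end{maintheorem}

\begin{proof}
A translation of $\Omega'$ can be absorbed in $\lambda$, so we may assume $\Omega'=B^{\mathsf T}\Omega$. Then $\mathcal D_N$ is the ergodic sum of a bounded function of mean zero, whose Fourier coefficients for $k\ne0$ are $|\det B|\,\phi(Bk)$. Since $I(\chi)$ is unchanged when $\chi(z)$ is replaced by $\chi(-z)$, Theorems \ref{thm:general} and \ref{thm:lattice} show that the limit law exists and is symmetric, $p$-stable and non-degenerate.
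\end{proof}

We close by comparing $p$ with the dimension $D=\log4/\log3$ of $\partial\Omega$. Lebedev \cite[\S1]{Leb} observed that the Fourier transform of a bounded planar set whose boundary has upper Minkowski dimension $D$ lies in $L^s$ for $s>4/(4-D)$. For the snowflake this is not the critical exponent.

\begin{lemma}
We have $p<4/(4-D)$, that is, $0<1-1/p<D/4$.
\end{lemma}

\begin{proof}
Let $K=3^{j/2}\to\infty$, $t=K^{-2/p}$ and $E=\{K<|\xi|<RK\}$. By \eqref{eq:shell} and Lemma \ref{lem:H} we have $\int_E|\phi|^p\gg1$. Fix a small $\eps>0$. The part of $E$ where $|\phi|\le\eps t$ contributes $O(\eps^p)$ to this integral. The part where $\eps t<|\phi|\le t/\eps$ contributes $o(1)$, by Proposition \ref{prop:spread}. So the rest contributes $\gg1$, and $\int_E\phi^2\gg(t/\eps)^{2-p}$ for large $K$.

On the other hand, the $r$-neighborhood of $\partial\Omega$ has area $O(r^{2-D})$. Plancherel's theorem, applied to differences of translates of $\mathbf 1_\Omega$, gives $\int_E\phi^2\ll K^{D-2}$. Since $\eps$ is arbitrary, $K^{2-4/p}=t^{2-p}=o(K^{D-2})$, which means $4/p>4-D$.
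\end{proof}

\end{document}
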